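# Idiosyncratic Risk and the Limits of Bubble Impossibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impossibility theorem of Kocherlakota and of Santos and Woodford excludes rational bubbles when the aggregate endowment has finite present value, and hence when dividends are a non-negligible share of output. It was proved for countably many agents. We determine whether it holds for a continuum of agents facing uninsurable risk. It does if the dispersion of taste shocks is bounded, provided that aggregate risk is spanned or utility is CRRA. It fails under every unbounded ceiling on that dispersion: the unique equilibrium of a logarithmic Lucas economy can contain a bubble although dividends are all of output. It also fails in a buffer-stock economy with i.i.d. shocks to income growth and discounting. When the autarky interest rate is at most the growth rate, one inequality on primitives decides whether every equilibrium of that economy has a bubble or none does. The inequality does not involve the dividend share.

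## 1 Introduction

Stocks and land pay out a substantial part of national income year after year (Abel et al., 1989). This fact is a leading argument against rational bubbles. By Kocherlakota (1992) and Santos and Woodford (1997), an asset in positive net supply is priced at its fundamental value, for some state prices, whenever the aggregate endowment has finite present value. That condition is automatic when the dividend share is bounded away from zero. The result is commonly read as a property of rational general equilibrium models at large (Hirano and Toda, 2024), and the recent theory of bubble necessity accordingly requires dividends to grow more slowly than the economy.

The theorem, however, concerns countably many agents, none of whom can consume more than the aggregate endowment. The standard heterogeneous-agent models have a continuum of agents with uninsurable shocks (Bewley, 1986; Huggett, 1993; Krusell and Smith, 1998). There, a small group can consume an arbitrarily large multiple of output per capita. Does the impossibility theorem hold in such economies? We know of neither a general proof nor a counterexample. This paper gives both for exchange economies and locates the boundary between them.

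Our starting point is an idea of Hirano, Kishi, and Toda (2025). In their model a high-growth regime ends with probability one, yet its risk-adjusted hazard of ending is summable. A bubble is therefore carried by an event that is null under the true probability but not under the risk-adjusted one. We apply this separation to individual shocks and reverse the roles of the two measures. An agent's transversality condition requires her to spend her wealth almost surely under her own risk-adjusted probability. Markets clear under the true probability. If never spending one's wealth is null under the first measure but not under the second, every agent optimizes while aggregate wealth contains a bubble.

We begin with a Lucas economy with logarithmic utility and taste shocks (§2). Its equilibrium is unique, and Theorem 1 characterizes when it has a bubble.

We then ask what remains of the impossibility theorem (§3). Theorem 2 extends it to continuum economies with arbitrary income risk, aggregate risk, and taste shocks of bounded dispersion. Corollary 1 shows that boundedness cannot be replaced by any rate of growth, however slow.

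Finally, we study a buffer-stock economy with i.i.d. shocks and a constant dividend share (§4). Prices have no closed form, and we must allow arbitrary paths of interest rates. Theorem 3 gives the exact condition for a bubble.

**Related literature.** Huang and Werner (2000) and Werner (2014) study the impossibility theorem under other portfolio constraints, with finitely many agents. Kamihigashi (1998) and Montrucchio and Privileggi (2001) show that bubbles are exceptional with a representative agent. Known ways around the theorem include prices that are not countably additive (Gilles and LeRoy, 1992), solvency constraints that absorb the bubble (Kocherlakota, 2008), utility from wealth (Kamihigashi, 2008), and limited participation in continuous time (Hugonnier, 2012; Larsen, 2026). We use none of these.

Hirano and Toda (2025) prove bubble necessity, including in a Bewley model with preference shocks, when the dividend growth rate lies strictly between the autarky interest rate and the growth rate of the economy. In our bubbly economies, dividends keep pace with output.

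Brunnermeier, Merkel, and Sannikov (2024) stress that individual transversality conditions can hold while the aggregate one fails, in economies whose safe rate is below the growth rate. Taste shocks in exchange economies go back at least to Lucas (1992). Ma and Toda (2021) show, for given returns, that the marginal propensity to consume of the rich can tend to zero. That mechanism operates in §4.

## 2 Bubble necessity in a Lucas economy

### 2.1 Model

Time is $t=0,1,\dots$, and there is one good and no aggregate risk.

**Agents and preferences.** A unit mass of agents receive independent shocks. Throughout the paper, there are finitely many individual histories $h^t$ at each date, each with positive probability. As usual, cross-sectional averages equal expectations. Preferences are given by
$$\mathrm E\sum_{t=0}^\infty \theta_t u(c_t),\tag{2.1}$$
where the taste weight $\theta_t>0$ includes discounting and depends on $h^t$. We write $\mathrm E_t$ for the expectation given $h^t$.

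**Budget constraints.** A long-lived asset in unit supply pays deterministic dividends $D_t>0$ and has ex-dividend price $P_t$. An agent with labor income $y_t$ chooses consumption and shares subject to
$$c_t+P_tx_t=y_t+(P_t+D_t)x_{t-1}=:W_t,\qquad x_t\ge0.\tag{2.2}$$
A feasible plan $c$ with finite period utilities is *optimal* if every feasible $\tilde c$ satisfies
$$\limsup_{T\to\infty}\mathrm E\sum_{t=0}^T\theta_t[u(\tilde c_t)-u(c_t)]\le0.$$
When the series converge, this is ordinary utility maximization.

**Definition 1.** An *equilibrium* is a sequence of prices $P_t>0$ and an optimal plan such that $\mathrm E x_t=1$ for all $t$.

**Assumption 1.** In this section, $u=\log$, $y_t=0$, $x_{-1}=1$, and $\mathrm E\sum_t\theta_t<\infty$.

Dividends are thus the entire endowment. Define
$$\Theta_t:=\mathrm E_t\sum_{k\ge t}\theta_k,\qquad \kappa_t:=\frac{\theta_t}{\Theta_t}\in(0,1),\qquad \sigma_t:=\mathrm E\prod_{k=0}^t(1-\kappa_k),$$
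with $\sigma_{-1}:=1$. Proofs not given in the text are in Appendix A.

**Proposition 2.1.** Under Assumption 1, there is a unique equilibrium. It satisfies $c_t=\kappa_tW_t$ and $P_t/D_t=\sigma_t/(\sigma_{t-1}-\sigma_t)$.

### 2.2 Asset pricing and bubbles

Let $R_{t+1}:=(P_{t+1}+D_{t+1})/P_t$ and $q_t:=1/(R_1\cdots R_t)$, with $q_0=1$. Iterating gives
$$P_t=\frac1{q_t}\sum_{k>t}q_kD_k+B_t,\qquad B_t:=\frac1{q_t}\lim_{T\to\infty}q_TP_T.$$
The first term is the fundamental value, and $B_t$ is the bubble. Because the asset is riskless, every stochastic discount factor that prices it gives the same decomposition. Moreover,
$$q_TP_T=P_0\prod_{t=1}^T(1+D_t/P_t)^{-1},\tag{2.3}$$
so there is a bubble if and only if $\sum_tD_t/P_t<\infty$ (Montrucchio, 2004).

**Theorem 1 (Bubble characterization).** Under Assumption 1, the aggregate endowment has finite present value. The unique equilibrium has a bubble if and only if
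$$\Pr\Big[\sum_{t=0}^\infty\kappa_t<\infty\Big]>0.\tag{2.4}$$
In that case $B_t/P_t\to1$.

*Proof.* The present value is $\sum_tq_tD_t\le P_0+D_0$. By Proposition 2.1, $1+D_t/P_t=\sigma_{t-1}/\sigma_t$. Hence (2.3) gives $B_t/P_t=\sigma_\infty/\sigma_t$, where $\sigma_\infty=\mathrm E\prod_{k\ge0}(1-\kappa_k)$ by dominated convergence. The infinite product is positive exactly when $\sum_k\kappa_k<\infty$. ∎

To see why agents tolerate the bubble, let $\mathrm Q$ be the probability whose density on date-$t$ histories is $(\Theta_0/\mathrm E\Theta_0)\prod_{k=1}^t\Theta_k/\mathrm E_{k-1}\Theta_k$. It weights histories by marginal utility. Since $\mathrm E_{k-1}\Theta_k=(1-\kappa_{k-1})\Theta_{k-1}$,
$$\mathrm E[\theta_tu'(c_t)W_t]=\mathrm E\Theta_t=\mathrm E\Theta_0\cdot\mathrm E^{\mathrm Q}\prod_{k<t}(1-\kappa_k).$$
Now $\mathrm E\Theta_t\to0$, so the transversality condition holds and the event in (2.4) is always $\mathrm Q$-null. The agents who carry the bubble save for needs that dominate their marginal utility but fail to materialize. Nor can an agent profit by lowering her position by a fixed amount forever, because with positive probability her holdings fall below any given level.

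**Example 1.** Let $\theta_t=\beta^t\min\{1,e^{\zeta_t}\}$ with $\beta\in(0,1)$. Here $\zeta_t$ is a random walk from zero whose increments $\epsilon$ take finitely many values and have negative mean. Then *there is a bubble if and only if $\beta\,\mathrm Ee^{\epsilon}>1$.*

Indeed, if $\beta\,\mathrm Ee^\epsilon\le1$, then $\mathrm E_t\theta_{t+n}\le\beta^t\min\{\beta^n,e^{\zeta_t}\}$. Summing over $n$ gives $1/\kappa_t\le C(1+|\zeta_t|)\le C'(1+t)$, so (2.4) fails.

If $\beta\,\mathrm Ee^\epsilon>1$ and $\zeta_t<0$, take $n=\lfloor|\zeta_t|/\max\epsilon\rfloor$. Then $1/\kappa_t\ge\mathrm E_t\theta_{t+n}/\theta_t=(\beta\,\mathrm Ee^\epsilon)^n$. Hence $\kappa_t\le Ce^{\eta\zeta_t}$ for all small $\eta>0$, a bound that is trivial when $\zeta_t\ge0$. Choosing $\eta$ with $\mathrm Ee^{\eta\epsilon}<1$ shows that $\mathrm E\kappa_t$ decays geometrically, so (2.4) holds.

In the second case $q_tD_t\le W_0\,\mathrm E\kappa_t$ also decays geometrically. The bubble thus coexists with a long-run interest rate strictly above the growth rate.

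## 3 Scope of the impossibility theorem

### 3.1 Model

We now allow general utility, labor income, aggregate risk, and borrowing.

**Agents and preferences.** A history $h^t$ consists of a type $i\in\{1,\dots,I\}$, the aggregate history $z^t$, and the agent's own shocks. Given $h^t$, the law of future aggregate states depends only on $z^t$. Cross-sectional averages are expectations given $z^t$. Type $i$ has preferences (2.1) with $u=u_i$ concave, strictly increasing, and differentiable on $(0,\infty)$. The *taste dispersion* $K_t$ is the largest ratio $\theta_t(h^t)/\theta_t(\tilde h^t)$ between histories with the same type and aggregate history.

**Endowments and securities.** Labor income $y_t\ge0$ is arbitrary. Dividends $D_t\ge0$ and the price $P_t\ge0$ depend on $z^t$. The aggregate endowment is $Y_t:=D_t+\mathrm E[y_t\mid z^t]>0$. At each node, agents may also trade finitely many securities in zero net supply, whose prices and payoffs depend on the aggregate history. The next-period payoff of an agent's portfolio must weakly exceed a given nonpositive bound, which may depend on her history.

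**Equilibrium.** In equilibrium, plans are optimal and markets clear. With $W_t$ denoting labor income plus the portfolio payoff,
$$\mathrm E[c_t\mid z^t]=Y_t,\qquad \mathrm E[W_t\mid z^t]=P_t+Y_t.$$
There is no arbitrage in equilibrium. Hence there is a *state price process*: a positive $q_t(z^t)$ such that $q_{t+1}/q_t$ is a one-period discount factor for every security. For a nonnegative stream $Z$ that depends on the aggregate history, let
$$\mathcal V_t(Z):=\sup_q\ \frac1{q_t}\mathrm E_t\sum_{k\ge t}q_kZ_k .$$
Discount factors can be chosen separately at different nodes, so
$$\mathcal V_t(Z)=Z_t+\sup_q\mathrm E_t[(q_{t+1}/q_t)\mathcal V_{t+1}(Z)].\tag{3.1}$$
By linear programming duality, this supremum is the least cost of a portfolio paying at least $\mathcal V_{t+1}(Z)$. Thus, as in Santos and Woodford (1997), wealth $\mathcal V_t(Z)$ finances the stream $Z$ without borrowing.

### 3.2 Bubble impossibility

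**Theorem 2 (Impossibility with a continuum of agents).** Suppose that $K:=\sup_tK_t<\infty$, and consider an equilibrium with $\mathcal V_0(Y)<\infty$. Suppose that either

- (a) the state price process is unique up to scale, or
- (b) each $u_i$ has constant relative risk aversion.

Then there is a state price process $q$ such that $q_tP_t=\mathrm E_t\sum_{k>t}q_kD_k$ at every node.

Condition (a) says that aggregate risk is spanned. Individual risk remains uninsurable in both cases. If $Y_t\le CD_t$, then $\mathcal V_0(Y)\le C(P_0+D_0)$, so non-negligible dividends exclude bubbles. The theorem covers pure income risk, where $K=1$. It also covers $\theta_t=\beta^t\epsilon_t$ with $\epsilon_t$ bounded above and away from zero.

The proof replaces the missing bound on individual consumption by risk aversion. An agent weakly prefers $K$ times her consumption averaged over her own future shocks to her actual plan. Her wealth therefore cannot exceed the cost of that stream.

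**Corollary 1 (Sharpness).** Let $\bar K_t\ge1$ be any unbounded sequence. There is an economy satisfying Assumption 1, with $K_t\le\bar K_t$ for all $t$, whose unique equilibrium has a bubble.

That economy satisfies both (a) and (b), and $Y_t=D_t$. Hence a ceiling on taste dispersion guarantees the conclusion of Theorem 2 if and only if it is bounded.

## 4 Bubbles in a buffer-stock economy

The economies above have no labor income, and their tastes drift over time. We now show that the impossibility theorem also fails with labor income and i.i.d. growth shocks.

### 4.1 Model

Return to §2.1, and replace Assumption 1 by the following.

**Assumption 2.**

1. Utility is $u(c)=c^{1-\gamma}/(1-\gamma)$ with $\gamma>1$.
2. Tastes and income are $\theta_t=\beta_1\cdots\beta_t$ and $y_t=y_0g_1\cdots g_t$. The pairs $(\beta_t,g_t)$ are positive, i.i.d., and take finitely many values.
3. The initial values $y_0>0$ and $x_{-1}\ge0$ take finitely many values, have mean one, and are independent of the shocks.
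4. Dividends are $D_t=dG^t$, where $d>0$ and $G:=\mathrm Eg$.
5. Labor income has finite utility: $\delta:=\mathrm E[\beta g^{1-\gamma}]<1$.

This is the model of Carroll (1997) with permanent income shocks, to which we add random discount factors. The dividend share is the constant $d/(1+d)$, so the aggregate endowment has finite present value in every equilibrium.

**Proposition 4.1.** Under Assumption 2, an equilibrium exists.

### 4.2 Bubble necessity

Define the growth-adjusted discount factor and the autarky interest rate by
$$\mu:=G^{1-\gamma}\,\mathrm E\beta,\qquad R_a:=1/\mathrm E[\beta g^{-\gamma}].$$

**Theorem 3 (Bubble necessity with a constant dividend share).** Suppose Assumption 2 holds.

1. An equilibrium has a bubble if and only if $\mu>1$ and the ratio $W_t/y_t$ is unbounded across dates and histories.
2. If $R_a\le G$, that ratio is unbounded in every equilibrium. Hence every equilibrium has a bubble if $\mu>1$, and none does if $\mu\le1$.

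The intuition is as follows. With permanent shocks, the typical agent's income falls behind the average, so a typical saver becomes rich relative to her income. When $\mu>1$, such an agent consumes a vanishing fraction of her wealth unless interest rates stay high for a long time. But high rates would make her consumption grow faster than output, which the economy cannot accommodate. She therefore keeps reinvesting her dividends. Since the supply of shares is fixed, the dividend yields must be summable.

The main difficulty is to exclude equilibria in which long booms and declines alternate and the rich sell at the troughs. Lemma A.5 does this.

**Example 2.** Suppose agents evaluate consumption relative to a personal standard of living that moves with permanent income:
$$\mathrm E\sum_t\bar\beta^{\,t}\frac{(c_t/y_t)^{1-\gamma}}{1-\gamma},\qquad \bar\beta\in(0,1).$$
This is the case $\beta_t=\bar\beta g_t^{\gamma-1}$. Then $\delta=\bar\beta$, $\mu=\bar\beta\,\mathrm E[(g/G)^{\gamma-1}]$, and $G/R_a=\bar\beta\,\mathrm E[G/g]$. Take $\bar\beta=0.98$, $\gamma=4$, and $g/G=1\pm0.15$ with equal probabilities. Then $\mu\approx1.046$ and $G/R_a\approx1.003$. Every equilibrium has a bubble, for every growth rate and every dividend share.

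**Remark 1.** Dependence between the two shocks is essential. If $\beta$ and $g$ are independent, Jensen's inequality gives $\mu\le\delta<1$, and there is no bubble.

## 5 Concluding remarks

With a continuum of agents, finite aggregate wealth in present value does not by itself exclude bubbles. Excluding them requires that averaging consumption over individual shocks not be too costly. Bounded taste dispersion ensures this, and no weaker ceiling does. Without it, a bubble can be unavoidable on an asset that pays any fixed share of output.

Three cases remain open. Theorem 2 does not cover utility outside the CRRA class combined with unspanned aggregate risk. When $R_a>G$ and $\mu>1$, the criterion in Theorem 3 involves an endogenous object. Finally, Theorems 1 and 3 concern deterministic prices and do not address sunspot equilibria.

## Appendix A Proofs

### A.1 Proof of Proposition 2.1

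Fix positive prices. Let $c_t=\kappa_tW_t$ and $\lambda_t:=\theta_t/c_t=\Theta_t/W_t$. Since $W_{t+1}=R_{t+1}(1-\kappa_t)W_t$ and $\mathrm E_t\Theta_{t+1}=(1-\kappa_t)\Theta_t$, we have $\lambda_t=R_{t+1}\mathrm E_t\lambda_{t+1}$. Summing the budget constraints, every feasible $\tilde c$ satisfies
$$\mathrm E\sum_t\theta_t\tilde c_t/c_t=\mathrm E\sum_t\lambda_t\tilde c_t\le\mathrm E[\lambda_0W_0]=\mathrm E\sum_t\theta_t .$$
Because $\log v\le v-1$, strictly unless $v=1$, the plan $c$ is the unique optimal plan.

Its holdings are $x_t=\prod_{k=0}^t(1-\kappa_k)(1+D_k/P_k)$. Thus $\mathrm Ex_t=1$ for all $t$ if and only if $1+D_t/P_t=\sigma_{t-1}/\sigma_t$ for all $t$. ∎

### A.2 Proof of Theorem 2

Let $\bar\theta_k$ be the largest value of $\theta_k$ given the type and $z^k$. By concavity, for $v>0$,
$$\theta_k[u_i(v)-u_i(c_k)]\ge\theta_ku_i'(v)(v-c_k)\ge\bar\theta_ku_i'(v)(v/K-c_k).\tag{A.1}$$
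We first show that
$$P_t\le IK\,\mathcal V_t(Y).\tag{A.2}$$

*Case (a).* Fix $h^t$ and set $\bar c_k:=\mathrm E[c_k\mid h^t,z^k]$ for $k\ge t$. Take $v=K\bar c_k$ in (A.1) and average given $(h^t,z^k)$. It follows that replacing $c_k$ by $K\bar c_k$ does not lower expected utility at any date. (If $\bar c_k=0$, nothing changes.)

If $W_t>K\mathcal V_t(\bar c)$, the agent can afford this replacement and consume the surplus at date $t$, contradicting optimality. Hence $q_tW_t\le K\,\mathrm E_t\sum_{k\ge t}q_kc_k$. Averaging over $h^t$ given $z^t$ yields $P_t+Y_t\le K\mathcal V_t(Y)$.

*Case (b).* Fix $z^t$ and a type with $u_i'(c)=c^{-\gamma}$, and write $\mathcal V:=\mathcal V_t(Y)$. Let $H$ be the set of date-$t$ histories of this type at $z^t$ with $W_t>0$. Put $A:=\mathrm E[W_t1_H\mid z^t]$.

Each agent in $H$ can afford $v_k:=W_tY_k/\mathcal V$ for all $k\ge t$. Multiply (A.1) by $W_t^\gamma1_H$ and average given $z^k$. Since $\mathrm E[W_t1_H\mid z^k]=A$ and $\mathrm E[c_k1_H\mid z^k]\le Y_k$,
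$$\mathrm E\big[1_HW_t^\gamma\theta_k(u_i(v_k)-u_i(c_k))\mid z^k\big]\ge\bar\theta_k\Big(\frac{Y_k}{\mathcal V}\Big)^{-\gamma}Y_k\Big(\frac{A}{K\mathcal V}-1\Big).$$
If $A>K\mathcal V$, the right side is positive for every $k\ge t$. As $H$ is finite, some agent in $H$ then gains, contradicting optimality. Thus $A\le K\mathcal V$, and summing over types gives (A.2).

*Choice of state prices.* This step follows the reasoning of Santos and Woodford (1997, Theorem 3.1). Suppose $q$ has been chosen through date $T_j$, starting from $T_0=0$. By the definition of $\mathcal V$, we can extend it to a date $T_{j+1}$ so that, at each of the finitely many nodes of date $T_j$,
$$\mathrm E_{T_j}\sum_{T_j\le k<T_{j+1}}q_kY_k\ge\tfrac12q_{T_j}\mathcal V_{T_j}(Y).$$
Iterating (3.1) gives $\mathrm E[q_{T_{j+1}}\mathcal V_{T_{j+1}}(Y)]\le\frac12\mathrm E[q_{T_j}\mathcal V_{T_j}(Y)]$. By (A.2), the nonincreasing sequence $\mathrm E[q_TP_T]$ tends to zero. Every node has positive probability, so there is no bubble at any node. ∎

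### A.3 Proof of Corollary 1

Choose dates $1\le t_1<t_2<\cdots$ with $\bar K_{t_j}\ge4^j$, and set $t_0=-1$. Independently across $j$, let $\theta_{t_j}=2^{-j}$ with probability $2^{-j}$ and $\theta_{t_j}=8^{-j}$ otherwise. For $t_{j-1}<t<t_j$, let $\theta_t=2^{-t}4^{-j}$. Then $K_t\le\bar K_t$ and $\mathrm E\sum_t\theta_t<\infty$.

For $t<t_j$ we have $\Theta_t\ge\mathrm E\theta_{t_j}\ge4^{-j}$. Hence $\kappa_t\le2^{-t}$ at the intermediate dates, and $\kappa_{t_j}\le4\cdot2^{-j}$ when $\theta_{t_j}$ takes its low value. By the Borel–Cantelli lemma, the high value occurs finitely often almost surely. Thus (2.4) holds. ∎

### A.4 Proof of Proposition 4.1

Divide date-$t$ quantities by $G^t$ and replace $(\beta,g)$ by $(\beta G^{1-\gamma},g/G)$. From now on we may therefore assume
$$G=1,\qquad D_t=d,\qquad\mu=\mathrm E\beta,\qquad \mathrm Ey_t=1.$$
In equilibrium, $\mathrm Ec_t=1+d$. Write $a_t:=W_t-c_t$ for savings. Let $\underline\beta$ be the smallest value of $\beta$, and let $\underline g$ and $\bar g$ be the extreme values of $g$.

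**Lemma A.1.** Fix positive returns and a finite or infinite horizon. An optimal plan satisfies, before the last date,
$$c_t^{-\gamma}\ge R_{t+1}\mathrm E_t[\beta_{t+1}c_{t+1}^{-\gamma}],\quad\text{with equality if }a_t>0.\tag{A.3}$$
For every continuation $\tilde c$ that is feasible given $a_t$, it also satisfies
$$\theta_tc_t^{-\gamma}a_t\le\mathrm E_t\sum_{k>t}\theta_k\tilde c_k^{1-\gamma},\tag{A.4}$$
and in particular
$$c_t^{-\gamma}a_t\le\frac\delta{1-\delta}y_t^{1-\gamma}.\tag{A.5}$$
Conversely, with an infinite horizon, a feasible plan satisfying (A.3) and (A.5) is the unique optimal plan.

*Proof.* Condition (A.3) is the Euler condition. For (A.4) we use a scaling argument as in Kamihigashi (2005). Multiply savings at all dates $k\ge t$ by $1-\epsilon$. This raises $c_t$ by $\epsilon a_t$ and leaves later consumption at least $(1-\epsilon)c_k$. Letting $\epsilon\downarrow0$ gives (A.4) with $\tilde c=c$. By optimality, $c$ minimizes the right side. Taking $\tilde c\ge y$ gives (A.5).

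For the converse, concavity and (A.3) give
$$\mathrm E\sum_{t\le T}\theta_t[u(\tilde c_t)-u(c_t)]\le\mathrm E[\theta_Tc_T^{-\gamma}a_T],$$
which is $O(\delta^T)$ by (A.5). Uniqueness follows from strict concavity. ∎

Because $a_t+c_t\ge y_t$, (A.5) bounds $c_t/y_t$ away from zero. Next, (A.3) and Jensen's inequality give $\mathrm E_tc_{t+1}\ge(\underline\beta R_{t+1})^{1/\gamma}c_t$. Whenever markets clear, it follows that
$$R_{t+1}\le1/\underline\beta,\qquad P_t\ge\underline\beta d.\tag{A.6}$$

Now truncate the economy at date $T$. Given $q\in\mathbb R_{++}^{T+1}$, let agents maximize utility subject to
$$\sum_{k\le t}q_k(c_k-y_k)\le x_{-1}d\sum_{k\le T}q_k\quad\text{for all $t\le T$ and all histories.}$$
These are the constraints $a_t\ge0$ at the prices $P_t=d\sum_{t<k\le T}q_k/q_t$. The excess demand $(\mathrm Ec_t-1-d)_{t\le T}$ is continuous, homogeneous of degree zero, and bounded below, and it satisfies Walras' law.

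Excess demand is also unbounded along any sequence of prices tending to some $q\ne0$ with $q_t=0$. Otherwise the plans of an agent with $x_{-1}>0$ would have a limit point. Adding one unit at date $t$ to that limit and scaling down slightly gives a better plan. It is strictly feasible at $q$, hence feasible at nearby prices, a contradiction.

These five properties imply that excess demand has a zero (Mas-Colell, Whinston, and Green, 1995, Proposition 17.C.1). At that zero, $\mathrm Ea_t=P_t$.

In these equilibria $c_t(h^t)\le(1+d)/\Pr[h^t]$. By (A.5), $a_t$ and $P_t$ are then bounded for each $t$, uniformly in $T$. Both $c_t$ and $P_t$ are bounded away from zero for $t<T$. A diagonal subsequence therefore converges at every history as $T\to\infty$. The limit satisfies the budget constraints, market clearing, (A.3), and (A.5). By Lemma A.1 it is an equilibrium. ∎

### A.5 Proof of Theorem 3

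Fix an equilibrium, and put
$$L_t:=\log(W_t/y_t)\ge0,\qquad b_t:=\mu^{t/\gamma}q_t^{1-1/\gamma}.$$
The letter $C$ denotes positive constants that do not depend on dates or histories.

**Lemma A.2.** There are nondecreasing functions $\phi_t:[0,\infty)\to[0,\infty)$ and a constant $\Lambda>0$ with the following properties.

1. Consumption is $c_t=W_te^{-\phi_t(L_t)}$.
2. After every history, some shock gives $c_{t+1}\ge(\mu R_{t+1})^{1/\gamma}c_t$.
3. For every shock, $|L_{t+1}-L_t|\le\Lambda$ and $\phi_{t+1}(L_{t+1})\le\phi_t(L_t)+\Lambda$. Also $P_{t+1}\ge e^{-\Lambda}P_t$.
4. For every $n\ge0$,
$$c_t\sum_{k=t}^{t+n}\frac{b_k}{b_t}\le W_t+e^{\Lambda n}y_t.\tag{A.7}$$

*Proof.* (1) With horizon $T$ and the given returns, the policy satisfies $f_T(W,y)=W$. For $t<T$, $f_t(W,y)$ is the solution $c$ of
$$c=\min\Big\{W,\ \big(R_{t+1}\mathrm E[\beta f_{t+1}(R_{t+1}(W-c)+gy,\,gy)^{-\gamma}]\big)^{-1/\gamma}\Big\}.$$
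By backward induction, the right side is nonincreasing in $c$ and nondecreasing in $(W,y)$. Hence $f_t$ is nondecreasing in both arguments and homogeneous of degree one.

As $T\to\infty$, every limit point of the resulting plans satisfies (A.3) and (A.5), so the plans converge to the optimal plan. The infinite-horizon policy $f_t$ inherits both properties. Set $\phi_t(L):=-\log f_t(1,e^{-L})$.

(2) This is immediate from (A.3).

(3) After a given history, $W_{t+1}$ and $y_{t+1}$ vary across shocks by a factor of at most $\rho:=\bar g/\underline g$. By monotonicity and homogeneity, so does $c_{t+1}$. If $a_t>0$, equality in (A.3) gives $c_{t+1}\le\rho(\mu R_{t+1})^{1/\gamma}c_t$. If $a_t=0$, then $c_{t+1}\le y_{t+1}$. Averaging yields
$$1+d\le\rho(\mu R_{t+1})^{1/\gamma}(1+d)+1.$$
Thus $R_{t+1}$ is bounded away from zero. With (A.6), this gives $P_{t+1}\ge P_t/C$.

By (2) and the factor $\rho$, we have $c_{t+1}\ge c_t/C$ for every shock. Therefore $W_{t+1}\ge\max\{c_{t+1},R_{t+1}a_t\}\ge W_t/C$. Finally, $W_{t+1}\le CW_t$ because $y_t\le W_t$. These bounds prove (3).

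(4) Follow the shocks given by (2). Along this continuation, $q_kc_k/b_k$ is nondecreasing. Substitute this into the budget inequality
$$\sum_{k=t}^{t+n}q_kc_k\le q_tW_t+\sum_{k=t+1}^{t+n}q_ky_k .$$
The lower bound on returns makes the last sum at most $e^{\Lambda n}q_ty_t$ for large enough $\Lambda$. ∎

**Lemma A.3.** If $\mu\le1$, there is no bubble.

*Proof.* For $x_t>0$, apply (A.4) to the plan that keeps $x_t$ shares forever:
$$c_t^{-\gamma}P_tx_t\le\sum_{n\ge1}\min\{(x_td)^{1-\gamma},\delta^ny_t^{1-\gamma}\}\le C(x_td)^{1-\gamma}\big(1+\log^+(x_td/y_t)\big).$$
Market clearing gives $x_t\le1/\Pr[h^t]$, so the last factor is at most $C(1+t)$. Hence $c_t\ge x_t[P_t/(C(1+t))]^{1/\gamma}$. Averaging yields $P_t\le C(1+t)$, so $\sum_td/P_t=\infty$. ∎

**Lemma A.4.** If $\mu>1$ and $L_t$ is unbounded, then $P_t$ is unbounded.

*Proof.* Suppose $P_t$ is bounded. By (2.3) and (A.6), there is $\epsilon>0$ such that $q_{t+j}/q_t\le Ce^{-\epsilon j}$ for all $t$ and $j$.

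Fix $n$, and put $S_k:=\sum_{j=k}^{t+n}b_j$. For $t\le k<t+n$, (A.7) and Lemma A.2(3) give
$$\frac{q_{k+1}W_{k+1}}{q_kW_k}\ge1-\frac{c_k}{W_k}\ge\frac{S_{k+1}}{S_k}-e^{2\Lambda n-L_t}.$$
The ratios $S_{k+1}/S_k$ are bounded away from zero by (A.6). Hence there is $\bar L$, depending on $n$ but not on $t$, such that $L_t\ge\bar L$ implies $q_{t+n}W_{t+n}\ge\frac12q_tW_tb_{t+n}/S_t$ on every continuation.

Since $S_t\le C(n+1)\mu^{(t+n)/\gamma}q_t^{1-1/\gamma}$, it follows that
$$\frac{W_{t+n}}{W_t}\ge\frac{(q_t/q_{t+n})^{1/\gamma}}{C(n+1)}.$$
Choose $n$ so that the right side is at least 2 for all $t$.

Take a history with $L_t\ge\bar L+\log2$. Income is a positive martingale, so with conditional probability at least $1/2$ it never exceeds $2y_t$. On that event, induction gives $W_{t+jn}\ge2^jW_t$ for all $j$. This contradicts the boundedness of $\mathrm EW_k=P_k+1+d$. ∎

**Lemma A.5.** If $\mu>1$ and $P_t$ is unbounded, there is a bubble.

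*Proof.* Suppose that $\sum_td/P_t=\infty$. We start at a date with a very high price and show that the shareholders of that date come to own more than the whole supply.

Let $m$ be a large integer. No constant below depends on $m$. Choose a date at which the price exceeds $e^{\Lambda m}(2m)^4$, and shift the time index so that this date is $m$. By Lemma A.2(3),
$$P_t\ge t^4\quad\text{for }m\le t\le2m.\tag{A.8}$$

*Step 1: Reduction.* Put $\Pi_t:=\prod_{k=m+1}^t(1+d/P_k)$, and let $T$ be the first date with $\Pi_T\ge8$. By (A.6), $\sum_{k=m+1}^Td/P_k\le\Pi_T\le C$.

Let $\nu$ be the probability with density $x_m$ with respect to $\Pr$. Under $\nu$, the shocks after date $m$ keep their law and are independent of $h^m$.

Since $\delta<1<\mu$, the shock $g$ is not constant, so $\ell:=-\frac12\mathrm E\log g>0$. Define
$$\mathcal E:=\{y_t\le Nx_me^{-\ell(t-m)}\text{ for all }t\ge m\}.$$
We have $\nu(y_m>\sqrt Nx_m)\le\mathrm Ey_m/\sqrt N=1/\sqrt N$. By the strong law of large numbers, $\sup_{t\ge m}(y_t/y_m)e^{\ell(t-m)}$ is finite almost surely, and its law does not depend on $m$. We may therefore fix $N$, independently of $m$, so that $\nu(\mathcal E)\ge3/4$.

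Let $\tau$ be the first date $t>m$ with $c_t>t^{-2}W_t$. Because $\prod_{t\ge2}(1-t^{-2})=1/2$, we have $x_t\ge\frac12\Pi_tx_m$ for $m\le t<\tau$. Put $\mathcal E_t:=\mathcal E\cap\{\tau=t\}$. We shall prove that, for large $m$,
$$\sum_{t=m+1}^T\nu(\mathcal E_t)\le\tfrac14.\tag{A.9}$$
Then $\nu(\tau>T)\ge1/2$, and $1=\mathrm Ex_T\ge\frac12\Pi_T\,\nu(\tau>T)\ge2$, a contradiction.

*Step 2: Dates with a high price.* The budget constraints give $W_t/P_t\le\Pi_t\big(x_m+\sum_{k=m+1}^ty_k/P_k\big)$. Hence, on $\mathcal E_t$ with $t\le T$,
$$\tfrac12x_mP_t\le W_t\le Cx_mP_t,\qquad c_t\ge\frac{x_mP_t}{2t^2}.\tag{A.10}$$
Since $\mathrm Ec_t=1+d$, we obtain $\nu(\mathcal E_t)\le Ct^2/P_t$. The dates with $P_t\ge t^4$ therefore contribute at most $C/m$ to (A.9).

Call a date $t\in(m,T]$ *critical* if $P_t<t^4$ and $\nu(\mathcal E_t)>0$. By (A.8), a critical date satisfies $t>2m$.

*Step 3: Critical dates are sparse.* Let $t$ be critical. On $\mathcal E_t$, (A.6) and (A.10) give
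$$L_t\ge\ell t/2-C,\qquad\phi_t(L_t)<2\log t.\tag{A.11}$$
Put $\epsilon:=\min\{1,\ell/(4\Lambda)\}$. For large $m$, (A.7) yields $b_{t+n}/b_t\le2t^2$ whenever $n\le\epsilon t$. Equivalently,
$$q_t/q_{t+n}\ge\mu^{n/(\gamma-1)}(2t^2)^{-\gamma/(\gamma-1)}.$$
Because $\mu>1$, there is a constant $J\ge1$ such that
$$q_t/q_{t+n}\ge t^{5\gamma}\quad\text{for }J\log t\le n\le\epsilon t.\tag{A.12}$$
For such $n$ with $t+n\le T$, (2.3) gives $P_{t+n}\ge t^{5}/C\ge(2t)^4$, so $t+n$ is not critical. Apply this to the first critical date in an interval $[s,(1+\epsilon)s]$. The interval then contains at most $1+J\log(2s)$ critical dates.

*Step 4: Each critical date contributes little.* Fix a critical $t$, and put $n:=\lceil J\log t\rceil$ and $w:=\Lambda n$. For large $m$ we have $n\le\epsilon t$, and $L_t\ge2w$ on $\mathcal E_t$.

Let $L^*$ be the largest value of $L_t$ on $\mathcal E_t$. Follow any continuation of a history that attains it. Lemma A.2(3), (A.11), and monotonicity give $\phi_k\le2\log t+w$ on $[0,L^*-w]$ for $t<k\le t+n$. Thus the nondecreasing function $\Phi:=\sum_{k=t+1}^{t+n}\phi_k$ satisfies $0\le\Phi\le Cn^2$ on that interval.

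For $j\ge1$, call $I_j:=[jw,(j+1)w)$ *flat* if
$$\Phi((j+2)w)-\Phi((j-1)w)\le1.$$
At most three of the intervals that meet $[0,L^*]$ have $(j+2)w>L^*-w$. Telescoping over the others shows that at most $Cn^2$ intervals meeting $[0,L^*]$ are not flat.

Consider first the intervals that are not flat. By (A.10), on $\mathcal E_t$ the variable $L_t$ is within $C$ of
$$\log(P_tx_m/y_m)-\sum_{k=m+1}^t\log g_k .$$
The first term depends only on $h^m$. By the Berry–Esseen theorem, the sum falls in any given interval of length $w+2C$ with probability at most $Cn/\sqrt{t-m}$. Hence the part of $\mathcal E_t$ on which $L_t$ lies in such an interval has $\nu$-measure at most $Cn^3/\sqrt t$.

Now take a history in $\mathcal E_t$ with $L_t$ in a flat interval $I_j$. On every continuation, $L_k\in[(j-1)w,(j+2)w]$ for $t<k\le t+n$. We have
$$\log c_k=\log(R_ka_{k-1})-\log(1-e^{-L_k})-\phi_k(L_k).$$
The first term does not depend on the date-$k$ shock. By (A.11), $0\le-\log(1-e^{-L_k})\le1/n$ for large $m$. So $\log c_k$ varies across date-$k$ shocks by at most
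$$1/n+\phi_k((j+2)w)-\phi_k((j-1)w).$$
By flatness, these bounds sum over $k$ to at most 2. Lemma A.2(2), (A.12), and (A.10) now show that, on every continuation,
$$c_{t+n}\ge e^{-2}(\mu^nq_t/q_{t+n})^{1/\gamma}c_t\ge e^{-2}t^5c_t\ge x_mt^3/C.$$
Since $\mathrm Ec_{t+n}=1+d$, this part of $\mathcal E_t$ has $\nu$-measure at most $Ct^{-3}$. Altogether, $\nu(\mathcal E_t)\le C(\log t)^3/\sqrt t$.

*Step 5: Summation.* Sum over the intervals $[s,(1+\epsilon)s]$ with $s=m(1+\epsilon)^i$, $i\ge0$. By Steps 2–4,
$$\sum_{t=m+1}^T\nu(\mathcal E_t)\le\frac Cm+\frac{C(\log m)^4}{\sqrt m}.$$
This proves (A.9) for large $m$. ∎

*Proof of Theorem 3.* If $\mu>1$ and $W_t/y_t$ is unbounded, Lemmas A.4 and A.5 give a bubble. If $\mu\le1$, Lemma A.3 excludes one. If $W_t/y_t\le C$, then $P_t\le\mathrm EW_t\le C$, which also excludes one. This proves part 1.

For part 2, $R_a\le G$ means $\mathrm E[\beta g^{-\gamma}]\ge1$ after the normalization. Rewrite (A.3) as
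$$(c_t/y_t)^{-\gamma}\ge R_{t+1}\mathrm E_t\big[\beta_{t+1}g_{t+1}^{-\gamma}(c_{t+1}/y_{t+1})^{-\gamma}\big].$$
Some shock therefore gives $c_{t+1}/y_{t+1}\ge R_{t+1}^{1/\gamma}c_t/y_t$. Along the resulting history, $W_t/y_t\ge q_t^{-1/\gamma}c_0/y_0$. This tends to infinity because $d\sum_{t\ge1}q_t\le P_0$. ∎
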